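\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\dfn[1]{{\bfseries\itshape #1\/}}
\newcommand\T{\mathcal{T}}
\newcommand\eqT{=_{\T}}
\newcommand\eqb{=_{\beta}}
\newcommand\red{\to^{*}}
\newcommand\I{\mathsf{I}}
\newcommand\true{\mathsf{tt}}
\newcommand\false{\mathsf{ff}}
\newcommand\Zero{\mathsf{Zero}}
\newcommand\Pred{\mathsf{Pred}}
\newcommand\Succ{\mathsf{Succ}}
\newcommand\cnd{\mathsf{if}}
\newcommand\mon{\mathsf{m}}
\newcommand\fail{\mathsf{fail}}
\newcommand\tk{\mathsf{t}}
\newcommand\fk{\mathsf{f}}
\newcommand\bt{\mathsf{bot}}
\newcommand\inn{\mathrm{in}}
\newcommand\out{\mathrm{out}}
\newcommand\E{\mathcal{E}}
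\newcommand\R{\mathcal{R}}
\newcommand\den[1]{\llbracket #1\rrbracket}
\newcommand\cst[1]{\lceil #1\rceil}
\newcommand\eps{\varepsilon}

\begin{document}

\title{PCF as a quotient completion of the pure $\lambda$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every functional of finite type in the category of partial
equivalence relations on the closed terms of the pure $\lambda$-calculus,
taken modulo any semi-sensible theory, is definable in PCF. So the model is
universal and fully abstract, which settles the conjecture of J.~Longley and
W.~Phoa. The category is an elementary quotient completion. The proof
uses the fact that the identity on the Booleans has
many realisers. The theorem carries over to the pure calculus a result which
M.~Marz, A.~Rohr and Th.~Streicher obtained for a $\lambda$-calculus with
primitive arithmetic.
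\end{abstract}

\section{Introduction}

A partial equivalence relation on a combinatory algebra consists of a set of
realisers and a way of identifying them. M.E.~Maietti, F.~Pasquali and
G.~Rosolini \cite{MPR}, building on \cite{MR}, study categories of this kind
as elementary quotient completions. They read the structure of the completion
from a projective cover, in which that structure is present only in weak
form. In particular, an exponential is a quotient of a part of a weak
exponential. Here we determine the exponentials in
one basic example.

The example is the algebra of closed terms of the pure $\lambda$-calculus,
with the unsolvable terms representing divergence. Phoa \cite{Phoa} studied
it modulo equality of B\"ohm trees, and Longley \cite{Longley} for
semi-sensible theories, see also \cite{LS}. The finite types over the lifted
natural numbers give a model of the language PCF of \cite{Plotkin}. The
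\emph{Longley--Phoa conjecture} states that this model is fully abstract
and, in its strong form, universal: every element is the denotation of a
program, see \cite{Longley,MRS,LN}.

The closest result known to us is that of Marz, Rohr and Streicher
\cite{MRS}, who proved a variant of the conjecture in which the untyped
calculus is extended with constants for arithmetic. As far as we know, the
conjecture itself has remained open. The difference matters. A primitive
conditional waits for its argument to produce a value. In the pure calculus a
conditional is an application, so its argument is handed the two branches and
everything that follows them. It may inspect them, discard them or alter
them, and one has to show that an extensional realiser gains nothing in that
way.

The main result is Theorem~\ref{main} in \S\ref{s:univ}. It gives the strong
form of the conjecture for all semi-sensible theories, extensional or not, as
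Corollary~\ref{LP}. The proof looks at the realisers of the identity on the
Booleans, which can be seen as a fibre of the
quotient map from the weak exponential of the Booleans to their exponential.
We call the elements of that fibre filters. An extensional realiser cannot
tell one filter from another, and we draw three consequences from this:
\begin{itemize}
\item whenever a filter examines a part of its argument, that part behaves
like the corresponding part of a true Boolean, by Proposition~\ref{guard} in
\S\ref{s:guard};
\item such examinations can be arranged so that they do not disturb a given
finite computation, by Proposition~\ref{safe} in \S\ref{s:nodes} and
Proposition~\ref{follow} in \S\ref{s:agree}; and
\item a computation on which all filters agree can therefore be carried out
with a primitive conditional, by Theorem~\ref{core} in \S\ref{s:agree}.
\end{itemize}

In \S\ref{s:per} we fix the setting, and in \S\ref{s:mon} we introduce the
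evaluation used in Theorem~\ref{core}. In \S\ref{s:scott} we show that the
calculus with a primitive conditional can be interpreted in PCF.

Some of the tools are borrowed. The probes of \S\ref{s:nodes} are a form of
the B\"ohm-out technique, see \cite[Chapter~10]{Bar}. The wrappers of
\S\ref{s:per} follow the pattern of Scott's retracts \cite{Scott}. The
argument in \S\ref{s:scott} is of a known kind: it is close to \cite{MRS} and
to the universality proofs for games in \cite{AJM,HO}, and it uses the
relational method of \cite{Pitts}.

\section{The quotient completion of a term model}\label{s:per}

We follow \cite{Bar} for the $\lambda$-calculus. A $\lambda$-theory is
\dfn{semi-sensible} if it equates no solvable term with an unsolvable one,
and \dfn{extensional} if it proves the $\eta$-rule. The theories
$\lambda\beta$, $\mathcal H$ and $\mathcal B$ are semi-sensible and not
extensional, while $\lambda\beta\eta$ and $\mathcal H^{*}$ are semi-sensible
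and extensional. We fix a semi-sensible theory $\T$ throughout.

Write $\I=\lambda x.x$, $\true=\lambda xy.x$ and $\false=\lambda xy.y$, write
$\Omega$ for the usual unsolvable term and $\mathsf Y$ for Curry's
fixed-point combinator. The numerals are $\overline0=\I$ and
$\overline{n+1}=\lambda z.z\,\false\,\overline n$, with
\[\Zero=\lambda x.x\,\true,\qquad\Pred=\lambda x.x\,\false,\qquad
\Succ=\lambda xz.z\,\false\,x.\]

Consider the category whose objects are the sets of closed terms modulo $\T$,
and whose arrows are the functions of the form $x\mapsto ax$. Powersets give
an elementary doctrine on it, and the base of its elementary quotient
completion is the category of partial equivalence relations, see
\cite[\S8]{MPR}. The objects on which the relation is equality form a
projective cover. There the set of all realisers of functions from $X$ to $Y$
is a weak exponential. An exponential in the completion is obtained by
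keeping the realisers which preserve the relations and taking a quotient, see
\cite[\S6]{MPR}.

For the types generated from $0$ by $\to$, this gives the following relations
on closed terms:
\begin{itemize}
\item $a\sim_0b$ if $a$ and $b$ are both unsolvable, or are both $\T$-equal
to the same numeral;
\item $a\sim_{\sigma\to\tau}b$ if $ac\sim_\tau bd$ whenever $c\sim_\sigma d$.
\end{itemize}
A \dfn{realiser} of type $\sigma$ is a term $a$ with $a\sim_\sigma a$, and
$A_\sigma$ is the set of classes of realisers. The object $A_0$ is the lift
of the natural numbers. Any of the usual systems of numerals gives an
isomorphic object.

The model of PCF in \cite{Phoa,Longley,LS} assigns an element of $A_\sigma$
to each closed program of type $\sigma$. We need only two of its properties.
It preserves application, and it is adequate: a program of type $0$ is sent
to the class of $\overline n$ if it evaluates to $n$, and to the class of
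$\Omega$ if it diverges. We call any assignment with those properties an
\dfn{interpretation} of PCF.

\begin{dfnt}
A \dfn{filter} is a closed term $w$ such that $w\,\true\eqT\true$,
$w\,\false\eqT\false$, and $wu$ is unsolvable for every closed unsolvable
$u$.
\end{dfnt}

So the filters are the realisers of the identity on the lifted Booleans, and
$\I$ is one of them. A \dfn{conditional term} is a $\lambda$-term which may
use a further construct $\cnd(S,Q_1,Q_2)$. For a conditional term $D$, write
$D^w$ for the result of replacing each $\cnd(S,Q_1,Q_2)$ by $wSQ_1Q_2$.
Define closed conditional terms by
\begin{align*}
W_0&=\lambda x.\mathsf Y\bigl(\lambda cxk.
\cnd(\Zero\,x,\ k,\ c(\Pred\,x)(\Succ\,k))\bigr)\,x\,\overline0,\\
W_{\sigma\to\tau}&=\lambda fx.W_\tau(f(W_\sigma x)).
\end{align*}

\begin{lem}\label{wrap}
If $w$ is a filter and $a\sim_\sigma b$, then $W_\sigma^wa\sim_\sigma b$.
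\end{lem}

\begin{proof}
One computes $W_0^w\overline n\eqT\overline n$. If $a$ is unsolvable, so are
$\Zero\,a$ and $w(\Zero\,a)$, and hence $W_0^wa$. The rest is an induction on
$\sigma$.
\end{proof}

From now on, reduction means weak head reduction, that is,
$(\lambda x.P)Q\vec K\to P[x:=Q]\vec K$. A term is \dfn{neutral} if it is a
variable applied to a list of terms. It \dfn{converges} if it reduces to a
neutral term. We use these standard facts:
\begin{itemize}
\item substitution instances, applications and abstractions of an unsolvable
term are unsolvable;
\item the reduction of a solvable term ends in a neutral term or in an
abstraction, and the term converges once it is applied to enough variables;
\item a term convertible to $vu_1\dots u_k$, with $v$ a variable, reduces to
some $vu_1'\dots u_k'$ with $u_i'\eqb u_i$.
\end{itemize}
The letter $\theta$ denotes simultaneous substitutions. Variables called
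fresh are chosen distinct from all others in use, and all our notions are
invariant under renaming them.

\begin{lem}\label{gen}
If $L\to L'$, then $L\theta\vec K\to L'\theta\vec K$. If $L\theta$ converges
in $n$ steps, then $L$ converges in at most $n$ steps.
\end{lem}

\begin{proof}
The first part is clear. By it, the reduction of $L$ is no longer than that
of $L\theta$, and it cannot end in an abstraction.
\end{proof}

\section{Nodes and probes}\label{s:nodes}

Fix integers $H,\Delta\geq1$, to be chosen in \S\ref{s:agree}. A \dfn{path}
is a sequence of fewer than $\Delta$ integers from $\{1,\dots,H\}$. The empty
path is $\eps$.

Consider a pair $(u,y)$ of a term and a variable. It \dfn{opens} if
$uz_1\dots z_k$ converges for some list of fresh variables. Further variables
are then simply appended to the result, so we may take $k\geq H$. The pair is
\dfn{narrow} if $k=H$ will do. It is \dfn{right} if it opens and
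\[uz_1\dots z_k\red yu_1\dots u_k,\]
with head $y$ and exactly $k$ arguments. Its \dfn{children} are then the
pairs $(u_i,z_i)$ for $1\leq i\leq H$.

The \dfn{node} of $(u,y)$ at $\eps$ is the pair itself. If the node at $q$ is
defined and right, the node at $qi$ is its $i$-th child. The nodes of a term
$e$ are those of $(ey,y)$ with $y$ fresh, and $e$ \dfn{passes} $p$ if its
node at $p$ is defined and right. These notions are invariant under
conversion. All nodes of $\I$ are narrow and right.

Write $Y^{(H)}$ for a list of $H$ copies of $Y$. The \dfn{probe} for $\eps$
is $R_\eps=\lambda e.e$. For $p=(i_1,\dots,i_l)$ with $l\geq1$, it is
$R_p=\lambda e.eY_0Y_1^{(H)}$, where
\[Y_{l+1}=\Omega,\qquad Y_l=\lambda z_1\dots z_H.\I,\qquad
Y_j=\lambda z_1\dots z_H.z_{i_{j+1}}Y_{j+2}^{(H)}\quad(0\leq j<l).\]

\begin{lem}\label{probe}
Let $e$ be a term and $p$ a path. Then the following hold:
\begin{enumerate}[{\rm(i)}]
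\item If $p\neq\eps$, $e$ passes $p$, and the nodes of $e$ at all prefixes of
$p$ are narrow, then $R_pe\eqb\I$. In particular $R_p\I\eqb\I$.
\item If $R_pe\vec K$ converges in $n$ steps, then every node of $e$ which is
defined at a prefix of $p$ opens in fewer than $n$ steps.
\end{enumerate}
\end{lem}

\begin{proof}
For $p=\eps$, part (ii) follows from Lemma~\ref{gen}. Let $p\neq\eps$, and
let $(u_j,y_j)$ be the node at the prefix of length $j$. For $j=0$, the term
$R_pe\vec K$ reduces in one step to a term of the form
\begin{equation}\label{state}
u_j\theta_j\,Y_{j+1}^{(H)}\vec K_j,\qquad\text{with }\theta_j(y_j)=Y_j
\text{ and }|\vec K_j|=|\vec K|.
\end{equation}
Suppose that $u_j$ converges on $H+|\vec K|$ fresh variables and that the
node is right. Then \eqref{state} reduces to $Y_j$ applied to instances of
the $H$ children and to $|\vec K|$ further terms. For $j<l$ this reduces to a
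term of the form \eqref{state} with $j+1$ in place of $j$. For $j=l$ it
reduces to $\I$ applied to the further terms.

In (i), take $\vec K$ empty, so that the convergence required is narrowness.
In (ii), the convergence and the bound follow from Lemma~\ref{gen} applied to
\eqref{state}.
\end{proof}

A node which is not narrow reaches past the arguments supplied by the probe,
and it may alter the terms $\vec K$. So a probe has to be probed in turn. The
next construction shows that this comes to an end.

Let $\alpha$ range over the finite sequences of distinct nonempty paths,
including the empty sequence $\emptyset$. For a term $e$, define its
\dfn{layers} by $e_\emptyset=e$ and $e_{\alpha p}=R_pe_\alpha$. List all such
sequences in order of nondecreasing length, follow that list by its reverse,
and call the result $\alpha_1,\dots,\alpha_m$. Put
\[E[e,K]=R_\eps e_{\alpha_1}\bigl(R_\eps e_{\alpha_2}(\cdots
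(R_\eps e_{\alpha_m}K)\cdots)\bigr).\]

\begin{dfnt}
Every pair is $0$-\dfn{safe}. A pair is $(d+1)$-\dfn{safe} if either it is
not narrow, or it is right and its children are $d$-safe.
\end{dfnt}

\begin{prp}\label{safe}
Suppose that every layer $e_\alpha$ passes $\eps$, and passes each nonempty
path which does not occur in $\alpha$. Then $(E[e,y],y)$ is $\Delta$-safe for
fresh $y$.
\end{prp}

\begin{proof}
Say that $(U,y)$ is a \emph{composite} of the pairs
$(u^1,y^1),\dots,(u^m,y^m)$ if there are substitutions $\theta_j$ such that
\[U\eqb u^1\theta_1,\qquad\theta_j(y^j)\eqb u^{j+1}\theta_{j+1}\quad(j<m),
\qquad\theta_m(y^m)=y.\]
We prove the following for every path $q$, by downward induction on its
length. Suppose that the nodes of all layers at all proper prefixes of $q$
are narrow and right. Suppose that $(U,y)$ is a composite of the nodes
$(u^j,y^j)$ of $e_{\alpha_j}$ at $q$, for $j=1,\dots,m$. Then $(U,y)$ is
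$(\Delta-|q|)$-safe. The case $q=\eps$ is the statement.

Assume that $Uz_1\dots z_H$ converges. We show, by induction on $j$, that
each $(u^j,y^j)$ is narrow and right. If this holds before $j$, then
$U\vec z$ is convertible to $u^j\theta_j$ applied to $H$ terms. So
$(u^j,y^j)$ is narrow by Lemma~\ref{gen}. If $q$ is empty or does not occur
in $\alpha_j$, the pair is right by hypothesis. Otherwise write
$\alpha_j=\beta q\gamma$. Since $\beta$ is shorter than $\alpha_j$, it occurs
earlier in the list. So the nodes of $e_\beta$ at all prefixes of $q$ are
narrow and right. By Lemma~\ref{probe}(i), $e_{\beta q}\eqb\I$, and then
$e_{\alpha_j}\eqb\I$. Hence the pair is right in this case too.

It follows that $U\vec z\eqb yU_1\dots U_H$, where $(U_i,z_i)$ is a composite
of the $i$-th children of the pairs $(u^j,y^j)$, taken in the opposite order.
The list $\alpha_1,\dots,\alpha_m$ is a palindrome, so the induction
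hypothesis applies to $(U_i,z_i)$ when $|q|+1<\Delta$. When $|q|+1=\Delta$
there is nothing more to prove.
\end{proof}

\section{Guarded probes}\label{s:guard}

We now place tests in front of each probe. They are too large to be deceived
in a given finite computation, and they evaluate only nodes which the probe
itself evaluates.

Let $N\geq H$, and put $\ell=3N(2\Delta+1)$. For each \dfn{key}
$\kappa\in\{1,\dots,2\Delta\}$ there is a \dfn{token}
\[G_\kappa=\lambda z_1\dots z_\ell.\,z_{3N\kappa}\,z_1\dots z_H.\]
A \dfn{frame} with key $\kappa$ and continuation $c$ is a list of $\ell$
closed terms which has $c$ in position $3N\kappa$, tokens or $\Omega$ in the
first $H$ positions, and $\Omega$ elsewhere. An $N$-\dfn{substitution} sends
every variable to a token or to $\Omega$.

\begin{lem}\label{token}
Let $F'$ be a frame with key $\kappa$ and continuation $c$, with its first
$k$ entries removed, where $H\leq k\leq N$. Let $k'\leq N$. Then
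$G_{\kappa'}u_1\dots u_{k'}F'$ is convertible to $cu_1\dots u_H$ if
$\kappa'=\kappa$ and $k'=k$, and it is unsolvable otherwise.
\end{lem}

\begin{proof}
The token calls the entry in position $3N\kappa'+k-k'$ of the frame. That
position lies between $2N$ and $\ell$, and it equals $3N\kappa$ only in the
case stated. In that case the token has exactly $\ell$ arguments.
\end{proof}

Let $q=(i_1,\dots,i_l)$ be a path, possibly empty, and let $a\in\{1,2\}$. Put
$\kappa_j=2j+a$, and define frames $F_l,\dots,F_0$, where $F_j$ has key
$\kappa_j$, as follows.
\begin{itemize}
\item The frame $F_l$ has continuation $\lambda z_1\dots z_H.\I$ and no
tokens.
\item For $j<l$, the frame $F_j$ has continuation
$\lambda z_1\dots z_H.z_{i_{j+1}}F_{j+1}$ and a single token,
$G_{\kappa_{j+1}}$, in position $i_{j+1}$.
\end{itemize}
The \dfn{check} of $e$ for $q$ and $a$ is the term $eG_{\kappa_0}F_0$. The
\dfn{guarded probe} is
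\[R_p^N=\lambda e.\,C_1(C_2(\cdots(C_r(R_pe))\cdots)),\]
where $C_1,\dots,C_r$ are the checks of $e$ for all prefixes of $p$ and both
values of $a$, with shorter prefixes first. By Lemma~\ref{token} every check
of $\I$ is convertible to $\I$. So $R_p^N\I\eqb\I$.

A \dfn{marked term} is a $\lambda$-term in which some occurrences of probes
are marked. Reduction carries the marks along, and the definitions of
\S\ref{s:nodes} apply to marked terms. Write $L^N$ for the result of
replacing each marked $R_p$ in $L$ by $R_p^N$. Probes are closed, so this
commutes with substitution.

\begin{dfnt}
A marked term $L$ is \dfn{viable} if, for infinitely many $N$, there is an
$N$-substitution $\theta$ such that $L^N\theta$ is solvable. A pair $(u,y)$
is viable if $u\vec z$ is viable for every list $\vec z$ of fresh variables.
It is $d$-\dfn{certified}, for $d\leq\Delta$, if its nodes at all paths of
length less than $d$ are defined, right and viable.
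\end{dfnt}

\begin{prp}\label{guard}
Let $L$ be a marked term which converges. Then the following hold:
\begin{enumerate}[{\rm(i)}]
\item For all sufficiently large $N$ and every $N$-substitution $\theta$,
either $L^N\theta$ is unsolvable, or it is convertible to $L_1^N\theta$ for
every reduct $L_1$ of $L$.
\item If $L$ is viable, so is every reduct of $L$.
\item If $L$ is viable and has the form $R_pe\vec K$ with $R_p$ marked, then
$e$ passes $p$, and its nodes at all prefixes of $p$ are viable.
\end{enumerate}
\end{prp}

\begin{proof}
Part (ii) follows from (i). We prove (i) and (iii) by induction on the number
$n$ of steps in which $L$ converges. The case $n=0$ is trivial. Let
$L\to L_1$ be the first step. If it contracts an unmarked abstraction, then
$L^N\theta\eqb L_1^N\theta$ and the induction hypothesis applies.

So let $L=R_pe\vec K$ with $R_p$ marked. Let $(u_0,y_0),\dots,(u_s,y_s)$ be
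the nodes of $e$ which are defined at prefixes of $p$. All but possibly the
last are right. By Lemma~\ref{probe}(ii), $u_j$ applied to some $k_j\geq H$
fresh variables $\vec z$ converges in fewer than $n$ steps. Say that the
result has head $v_j$ and $k_j'$ arguments. Take $N$ at least as large as all
$k_j$ and $k_j'$, and large enough for (i) to hold for $L_1$ and for the
terms $u_j\vec z$. Fix $\theta$.

Consider the check $C$ of $e^N\theta$ for a prefix $q$ of length $l\leq s$
and a value $a$. We claim that, for each $j\leq l$, either $C$ is unsolvable
or
\begin{equation}\label{chk}
C\eqb u_j^N\theta_jF_j.
\end{equation}
Here $\theta_j$ is an $N$-substitution which agrees with $\theta$ on the free
variables of $e$. Among the fresh variables introduced so far, it sends $y_j$
to $G_{\kappa_j}$, and the others to $\Omega$ or to tokens with smaller keys.
The claim is clear for $j=0$.

Assume \eqref{chk}. The first $k_j$ entries of $F_j$ are $\Omega$ or
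$G_{\kappa_{j+1}}$. So the right-hand side is $(u_j\vec z)^N\theta'$ applied
to the rest of $F_j$, for an $N$-substitution $\theta'$ obtained by
redefining $\theta_j$ on $\vec z$. By (i) for $u_j\vec z$, it is unsolvable,
or convertible to $\theta'(v_j)$ applied to the $k_j'$ arguments and to the
rest of $F_j$. By Lemma~\ref{token} the latter is unsolvable unless
\begin{equation}\label{match}
\theta'(v_j)=G_{\kappa_j}\qquad\text{and}\qquad k_j'=k_j,
\end{equation}
in which case the continuation of $F_j$ receives the first $H$ arguments. For
$j<l$ the node is right, so \eqref{match} holds and the claim follows for
$j+1$. For $j=l$ we conclude that $C$ is unsolvable or convertible to $\I$.

Suppose that the node at $q$ is not right. Then \eqref{match} fails at $j=l$
for at least one value of $a$. This is clear if $k_l'\neq k_l$, or if $v_l$
is one of the fresh variables other than $y_l$. In the remaining case $v_l$
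is free in $e$, so $\theta'(v_l)=\theta(v_l)$ does not depend on $a$, whereas
$\kappa_l$ does. Hence one of the two checks for $q$ is unsolvable.

The checks come to the head of $L^N\theta$ one after the other. If one of
those considered is unsolvable, then so is $L^N\theta$. Otherwise the node
$(u_s,y_s)$ is right, so $s=|p|$ and $e$ passes $p$. All checks are then
convertible to $\I$, and $L^N\theta\eqb L_1^N\theta$. This proves (i).

If $L$ is viable, the second alternative occurs for infinitely many $N$. For
those $N$ and each prefix $q$, the term $u_l^N\theta_lF_l$ in \eqref{chk} is
solvable. The first $N$ entries of $F_l$ are $\Omega$, so $(u_l,y_l)$ is
viable. This proves (iii).
\end{proof}

From now on, all the probes displayed in $E[e,K]$ and in the layers of $e$
are marked.

\begin{cor}\label{layers}
If $E[e,K]\vec K$ is viable and converges, then the following hold for fresh
$y$:
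\begin{enumerate}[{\rm(i)}]
\item $E[e,K]\vec K$ reduces to $K\vec K'$, with $|\vec K'|=|\vec K|$;
\item $(ey,y)$ is $\Delta$-certified;
\item $(E[e,y],y)$ is $\Delta$-safe.
\end{enumerate}
\end{cor}

\begin{proof}
All reducts are viable. Suppose that the reduction has reached
$R_\eps e_\alpha K_1\vec K_1$, with $|\vec K_1|=|\vec K|$. By
Proposition~\ref{guard}(iii), $e_\alpha$ passes $\eps$, with a viable node.
The next reduct $e_\alpha K_1\vec K_1$ is an instance of $e_\alpha y\vec z$.
The latter converges by Lemma~\ref{gen}, and its result is $y$ with
$|\vec z|$ arguments. So the reduction reaches $K_1\vec K_2$ with
$|\vec K_2|=|\vec K|$. Repeating this gives (i).

If $\alpha=\beta p$, that next reduct is $R_pe_\beta K_1\vec K_1$. So
$e_\beta$ passes $p$, with viable nodes. Every $\alpha$ occurs in the list.
Taking $\beta=\emptyset$ gives (ii), and Proposition~\ref{safe} gives (iii).
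\end{proof}

\section{Monitored evaluation}\label{s:mon}

We define an evaluation in which the argument of a conditional is run on
fresh variables, and whatever it does to the remaining arguments is checked
when they are used.

A \dfn{monitored term} is a conditional term which may use one more
construct, $\mon_{u,y}(Q)$. Here $u$ and $Q$ are monitored terms and $y$ is a
variable. Substitution does not act on the subscript. Every monitored term
has the form $X_0X_1\dots X_k$ where $X_0$ is not an application. We call
$X_0$ its head and $k$ its \dfn{height}.

The judgement $X\Downarrow Z$, where $Z$ is a neutral term or $\fail$, is
defined inductively by the following rules, in which $\vec X$ has length $k$
and $y_1,y_2,z_1,\dots,z_k$ are fresh.
\begin{enumerate}[(1)]
\item $v\vec X\Downarrow v\vec X$ for a variable $v$.
\item $(\lambda x.P)Q\vec X\Downarrow Z$ if $P[x:=Q]\vec X\Downarrow Z$.
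\item Suppose $Sy_1y_2\vec z\Downarrow Z'$. If $Z'$ has the form
$y_iu_1\dots u_k$ and
\[Q_i\,\mon_{u_1,z_1}(X_1)\dots\mon_{u_k,z_k}(X_k)\Downarrow Z,\]
then $\cnd(S,Q_1,Q_2)\vec X\Downarrow Z$. If $Z'$ is not of that form, then
$\cnd(S,Q_1,Q_2)\vec X\Downarrow\fail$.
\item Suppose $u\vec z\Downarrow Z'$. If $Z'$ has the form $yu_1\dots u_k$
and
\[Q\,\mon_{u_1,z_1}(X_1)\dots\mon_{u_k,z_k}(X_k)\Downarrow Z,\]
then $\mon_{u,y}(Q)\vec X\Downarrow Z$. If $Z'$ is not of that form, then
$\mon_{u,y}(Q)\vec X\Downarrow\fail$.
\end{enumerate}

Let $\lhd$ be the least relation between monitored terms and $\lambda$-terms
which relates each variable to itself, is preserved by application and
abstraction, and satisfies:
\begin{enumerate}[(a)]
\item $\cnd(S,Q_1,Q_2)\lhd\I S'Q_1'Q_2'$ if $S\lhd S'$ and $Q_i\lhd Q_i'$ for
$i=1,2$;
\item $\mon_{u,y}(Q)\lhd u'\theta$ if $u\lhd u'$ and $Q\lhd\theta(y)$.
\end{enumerate}
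Since $\theta$ is arbitrary in (b), the relation is preserved by substituting
related terms for a variable. Also $D\lhd D^{\I}$ for every conditional term
$D$.

\begin{lem}\label{term}
If $X\lhd L$ and $L$ converges, then $X\Downarrow Z$ for some $Z$. Moreover
$Z$ is $\fail$, or $Z=vX_1\dots X_k$ and $L\red vL_1\dots L_k$ with
$X_i\lhd L_i$.
\end{lem}

\begin{proof}
We use induction on the number of steps in which $L$ converges and, within
that, on the size of the head of $X$, counting subscripts. A variable head is
immediate. If the head is an abstraction, it has an argument because $L$
converges, and rule (2) matches a step of $L$.

Let $X=\mon_{u,y}(Q)\vec X$, so that $L=u'\theta\vec L$. Then $L$ is an
instance of $u'\vec z$, which converges in no more steps. The head of
$u\vec z$ is smaller than that of $X$, so $u\vec z\Downarrow Z'$ by the
induction hypothesis. If $Z'$ is not of the form $yu_1\dots u_k$, then
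$X\Downarrow\fail$. Otherwise $u'\vec z\red yu_1'\dots u_k'$ with
$u_i\lhd u_i'$. Hence
\[L\red\theta(y)\,(u_1'\theta')\dots(u_k'\theta'),\]
where $\theta'$ is $\theta$ redefined to send $z_i$ to $L_i$. By (b), this
term is related to the term in the second premise of rule (4). It converges
in no more steps than $L$, and the head of $Q$ is smaller than that of $X$.
So the induction hypothesis applies again.

The case of a conditional is the same, with $S'y_1y_2\vec z$ in place of
$u'\vec z$. There the number of steps drops, because of the leading $\I$.
\end{proof}

\section{When all filters agree}\label{s:agree}

Put $h=H$ if $\T$ is extensional and $h=0$ if it is not. Consider the marked
term
\[w=\lambda xy_1y_2z_1\dots z_h.\,
E[\lambda y.xyy,\ xy_1y_2z_1\dots z_h].\]

\begin{lem}\label{isfilter}
The term $w$ and all the terms $w^N$ are filters.
\end{lem}

\begin{proof}
If $x$ is $\true$ or $\false$, then $\lambda y.xyy\eqb\I$. Probes and guarded
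probes send $\I$ to $\I$. So the result is convertible to
$\lambda y_1y_2\vec z.xy_1y_2\vec z$, which is $\T$-equal to $x$ by the
choice of $h$. If $x$ is unsolvable, so is the first layer $\lambda y.xyy$,
which comes to the head in both $wx$ and $w^Nx$.
\end{proof}

\begin{rem}
The two values of $h$ correspond to two ways of protecting the pending
arguments from the probes. If $\T$ is extensional, the filter removes $H$ of
them before any probe is run. If $\T$ is not extensional, that is not
allowed. But then a successful computation never produces an abstraction at
top level, so the nodes it meets are narrow and Proposition~\ref{safe}
applies.
\end{rem}

For $d\leq\Delta$, let $\lhd_d$ be the least relation between monitored terms
and marked terms which relates each variable to itself, is preserved by
application and abstraction, and satisfies:
\begin{enumerate}[(a)]
\item $\cnd(S,Q_1,Q_2)\lhd_dwS'Q_1'Q_2'$ if $S\lhd_dS'$ and $Q_i\lhd_dQ_i'$
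for $i=1,2$;
\item $\mon_{u,y}(Q)\lhd_du'\theta$ if $u\lhd_du'$, $Q\lhd_d\theta(y)$, and
$(u',y)$ is $d$-certified;
\item only when $\T$ is not extensional: $X\lhd_du\theta$ if
$X\lhd_d\theta(y)$ and $(u,y)$ is $d$-safe.
\end{enumerate}
Again each relation is preserved by substitution, and $\lhd_{d+1}$ is
contained in $\lhd_d$.

\begin{prp}\label{follow}
Suppose that $X\Downarrow Z$ has a derivation with $s$ judgements, whose
left-hand sides all have height at most $H$. Let $d+s\leq\Delta$ and
$X\lhd_{d+s}L$. Let $\vec K$ be a list of marked terms, which is empty if
$\T$ is not extensional. If $L\vec K$ is viable and converges, then $Z$ is a
neutral term $vX_1\dots X_k$, and
\[L\vec K\red vL_1\dots L_k\vec K'\]
with $X_i\lhd_dL_i$ and $|\vec K'|=|\vec K|$.
\end{prp}

\begin{proof}
We use induction on $s$. Put $n=d+s$. All reducts of $L\vec K$ converge, and
they are viable by Proposition~\ref{guard}(ii).

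We first remove the uses of (c) from the head, so suppose for the moment that
$\T$ is not extensional. Let $u\theta L_1\dots L_j$ converge, where $j\leq H$
and $(u,y)$ is $n$-safe. By Lemma~\ref{gen}, $uz_1\dots z_j$ converges. So
the pair is narrow, and therefore right, and
\begin{equation}\label{unwrap}
u\theta L_1\dots L_j\red\theta(y)\,(u_1\theta')\dots(u_j\theta'),
\qquad\theta'(z_i)=L_i,
\end{equation}
where each $(u_i,z_i)$ is $(n-1)$-safe. If $X_i\lhd_{n-1}L_i$, then
$X_i\lhd_{n-1}u_i\theta'$ by (c). We apply this while descending through the
derivation of $X\lhd_nL$ towards the head. So, for any $\T$, we may assume
that
\[X=X_0X_1\dots X_k,\qquad L=L_0L_1\dots L_k,\qquad
X_i\lhd_{n-1}L_i\quad(i\geq1),\]
where $X_0$ is the head of $X$ and $X_0\lhd_nL_0$ does not end with (c).

Rule (1) is now immediate, and rule (2) follows by substitution and the
induction hypothesis. For rules (3) and (4), let $s_1$ and $s_2$ be the
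numbers of judgements in the derivations of the two premises. We set $s_2=0$
if the second premise is absent, so $s=1+s_1+s_2$. Let $\vec z$ and $\vec z'$
be fresh lists, of lengths $k$ and $|\vec K|$.

\emph{Rule} (4). Here $X_0=\mon_{u,y}(Q)$ and $L_0=u'\theta$. The term
$u'\vec z\vec z'$ converges by Lemma~\ref{gen}. Since $(u',y)$ is
$n$-certified, that term is viable and
\[u'\vec z\vec z'\red yu_1'\dots u'_{k+|\vec K|},\]
where $(u_i',z_i)$ is $(n-1)$-certified for $i\leq k$. Apply the induction
hypothesis to the first premise $u\vec z\Downarrow Z'$, with $u'\vec z$ and
$\vec z'$ in place of $L$ and $\vec K$. It shows that $Z'=yu_1\dots u_k$,
with $u_i\lhd_{d+s_2}u_i'$. In particular the second premise is present. By
Lemma~\ref{gen},
\[L\vec K\red\theta(y)\,(u_1'\theta')\dots(u_k'\theta')\,\vec K_1,\]
where $\theta'(z_i)=L_i$ and $|\vec K_1|=|\vec K|$. By (b),
$\mon_{u_i,z_i}(X_i)\lhd_{d+s_2}u_i'\theta'$. The induction hypothesis for
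the second premise gives the conclusion.

\emph{Rule} (3). Here $X_0=\cnd(S,Q_1,Q_2)$ and $L_0=wS'Q_1'Q_2'$. Put
$e=\lambda y.S'yy$. Since $L\vec K$ converges, the list $L_1\dots L_k\vec K$
has at least $h$ entries. So $L\vec K$ reduces to $E[e,Q]$ applied to the
entries after the first $h$, where $Q$ is $S'Q_1'Q_2'$ applied to the first
$h$. Corollary~\ref{layers} applies, and we claim that
\begin{equation}\label{through}
L\vec K\red S'Q_1'Q_2'\,L_1'\dots L_k'\,\vec K_1,
\qquad X_i\lhd_{n-1}L_i',\quad|\vec K_1|=|\vec K|.
\end{equation}
If $\T$ is extensional, this follows from part (i) of the corollary with
$L_i'=L_i$, because $k\leq H=h$. If it is not, it follows from part (iii) and
\eqref{unwrap}.

By \eqref{through} and Lemma~\ref{gen}, $S'y_1y_2\vec z\vec z'$ converges.
Identifying $y_1$ and $y_2$ with $y$ turns it into the first reduct of
$ey\vec z\vec z'$. That identification commutes with reduction. A term is
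viable if its image is, and a pair whose variable is not $y_1$ or $y_2$ is
right if its image is. Since $(ey,y)$ is $\Delta$-certified, it follows that
$S'y_1y_2\vec z\vec z'$ is viable and that
\[S'y_1y_2\vec z\vec z'\red y_ju_1'\dots u'_{k+|\vec K|}\]
for some $j\in\{1,2\}$, where $(u_i',z_i)$ is $(\Delta-1)$-certified for
$i\leq k$. The argument now ends as for rule (4), starting from the
right-hand side of \eqref{through}, with $Q_j'$ in place of $\theta(y)$.
\end{proof}

\begin{thm}\label{core}
Let $D$ be a closed conditional term, and let $o_1,o_2$ be distinct
variables. Suppose that, for some $i\in\{1,2\}$, we have
$D^{w'}o_1o_2\eqT o_i$ for every filter $w'$. Then
$Do_1o_2\vec z\Downarrow o_i\vec X$ for some list $\vec z$ of fresh variables
and some $\vec X$.
\end{thm}

\begin{proof}
If $\T$ proves $o_i=\lambda y.P$, then it proves $\lambda x.o_ix=o_i$, so it
is extensional. Hence, if $\T$ is not extensional, $D^{w'}o_1o_2$ converges
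for every filter $w'$, and we take the lists $\vec z$ and $\vec K$ below to
be empty.

Choose fresh $\vec z$ such that $D^{\I}o_1o_2\vec z$ converges, and put
$X=Do_1o_2\vec z$. By Lemma~\ref{term} there is a derivation of
$X\Downarrow Z$. Let $\Delta$ be the number of its judgements, and let $H$
bound their heights. These numbers determine $w$. Put $L=D^wo_1o_2\vec z$, so
that $X\lhd_\Delta L$. By Lemma~\ref{isfilter}, $L$ is solvable. Choose fresh
variables $\vec K$ such that $L\vec K$ converges.

By Lemma~\ref{isfilter} again, $(L\vec K)^N\eqT o_i\vec z\vec K$ for every
$N$. Substitute $G_1$ for $o_i$ and $\Omega$ for all other variables. For
large $N$ the right-hand side becomes solvable, and so does the left-hand
side, as $\T$ is semi-sensible. Thus $L\vec K$ is viable.

By Proposition~\ref{follow}, $Z$ is a neutral term, and $L\vec K$ reduces to
a neutral term with the same head $v$. If $v\neq o_i$, substituting $\Omega$
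for $v$ in $L\vec K\eqT o_i\vec z\vec K$ would equate an unsolvable term with
a solvable one. So $v=o_i$.
\end{proof}

\section{Comparison with Scott's model}\label{s:scott}

Let $U\cong[U\to U]$ be Scott's model $D_\infty$, built on the flat domain
$\{\bot,\tk,\fk\}$. We recall the following from \cite[\S18.2, \S19.3]{Bar}.
The flat domain is a subdomain of $U$, and $bu=b$ for each of its elements
$b$. The projection $u\mapsto u_0$ onto it satisfies $(u\bot)_0=u_0$. The
identity is the supremum of the increasing sequence of projections given by
\[\pi_0u=u_0,\qquad(\pi_{j+1}u)v=\pi_j(u(\pi_jv)).\]
Finally, $\mathsf Y$ denotes the least fixed-point operator.

Interpret $\cnd(S,Q_1,Q_2)$ in $U$ as $\den{Q_1}$, $\den{Q_2}$ or $\bot$,
according as $(\den S\,\tk\,\fk)_0$ is $\tk$, $\fk$ or $\bot$. Interpret
$\mon_{u,y}(Q)$ as $\den Q$.

\begin{cor}\label{complete}
Let $D$ be a closed conditional term. If $D^{w'}\eqT\true$ for every filter
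$w'$, then $(\den D\,\tk\,\fk)_0=\tk$. The same holds with $\false$ and
$\fk$.
\end{cor}

\begin{proof}
If $X\Downarrow Z$ with $Z$ neutral, then $\den X=\den Z$ under every
valuation. This follows by induction on the derivation. In rule (3), give
$y_1$, $y_2$ and $\vec z$ the values $\tk$, $\fk$ and $\bot$ in the first
premise to see that the conditional selects $Q_i$. Now apply
Theorem~\ref{core}, and give $o_1$, $o_2$ and $\vec z$ those same values.
\end{proof}

Let $\mathbb D_\sigma$ be the continuous model of PCF over the flat natural
numbers. Define continuous maps $\inn_\sigma\colon\mathbb D_\sigma\to U$ and
$\out_\sigma\colon U\to\mathbb D_\sigma$ as follows. Put
$\inn_0n=\den{\overline n}$ and $\inn_0\bot=\bot$. Put $\out_0u=n$ if
$(\den\Zero(\den\Pred^iu)\,\tk\,\fk)_0$ is $\fk$ for $i<n$ and $\tk$ for
$i=n$, and put $\out_0u=\bot$ if there is no such $n$. At higher types,
\[(\inn_{\sigma\to\tau}x)u=\inn_\tau(x(\out_\sigma u)),\qquad
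(\out_{\sigma\to\tau}u)x=\out_\tau(u(\inn_\sigma x)).\]
Since $\mathsf Y$ gives least fixed points, an induction on $\sigma$ shows
that
\begin{equation}\label{retr}
\den{W_\sigma}u=\inn_\sigma(\out_\sigma u).
\end{equation}

Fix a finite set of types which is closed under taking subtypes. Extend the
conditional terms with constants $\tk$, $\fk$ and $\bt$, denoting $\tk$,
$\fk$ and $\bot$. Add also a constant $\cst x$, denoting $\inn_\sigma x$, for
each $x\in\mathbb D_\sigma$ with $\sigma$ in the set. For closed extended
terms, consider the following recursive definition of
$\E(L)\in\{\bot,\tk,\fk\}$ and $\R_\sigma(L)\in\mathbb D_\sigma$:
\begin{align*}
\E(\tk\vec L)&=\tk,\qquad\E(\fk\vec L)=\fk,\qquad\E(\bt\,\vec L)=\bot,\\
\E((\lambda x.P)K\vec L)&=\E(P[x:=K]\vec L),\qquad
\E(\lambda x.P)=\E(P[x:=\bt]),\\
\E(\cnd(S,K_1,K_2)\vec L)&=\E(K_1\vec L),\ \E(K_2\vec L)\text{ or }\bot,
\text{ as $\E(S\,\tk\,\fk)$ is $\tk$, $\fk$ or $\bot$},\\
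\E(\cst n\vec L)&=\E(\overline n\vec L),\qquad\E(\cst\bot\vec L)=\bot
\qquad\text{at type }0,\\
\E(\cst xK\vec L)&=\E(\cst{x(\R_\sigma K)}\vec L),\qquad
\E(\cst x)=\E(\cst x\,\bt)\qquad\text{at type }\sigma\to\tau,\\
\R_{\sigma\to\tau}(K)(x)&=\R_\tau(K\cst x).
\end{align*}
The value $\R_0(K)$ is defined like $\out_0$, from the values
$\E(\Zero(\Pred^iK)\,\tk\,\fk)$.

This is a definition in PCF. Represent an extended term by a numerical code,
in which the constants $\cst x$ are replaced by indices, together with an
environment of type $0\to\sigma$ for each of the finitely many types
$\sigma$. The operations on codes are computable, and a new constant is
stored at an unused index. So the clauses form a simultaneous recursion in
PCF. By induction, each finite approximation to its least solution depends
only on the extended term represented. We let $\E$ and $\R_\sigma$ be that
least solution.

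\begin{prp}\label{adeq}
For every closed extended term $L$, we have $\E(L)=\den L_0$ and
$\R_\sigma(L)=\out_\sigma\den L$. In particular, for a closed $\lambda$-term
$M$, the element $\out_\sigma\den M$ is the denotation of a closed PCF term.
\end{prp}

\begin{proof}
The right-hand sides satisfy the clauses and are monotone in the constants.
So they lie above every finite approximation, and hence above $\E$ and
$\R_\sigma$.

For the converse, given a relation $\rho$ between $U$ and closed extended
terms, let $\Phi(\rho)$ relate $u$ to $L$ when
\[(uv_1\dots v_k)_0\leq\E(LK_1\dots K_k)\qquad
\text{whenever $k\geq0$ and $v_i\mathrel\rho K_i$ for all $i$}.\]
The operator $\Phi$ reverses inclusions. Each $\Phi(\rho)$ relates $\bot$ to
every term and is closed under directed suprema on the left. Let $\rho^+$ be
the least fixed point of $\Phi^2$ and put $\rho^-=\Phi(\rho^+)$. Then
$\rho^+=\Phi(\rho^-)$ and $\rho^+\subseteq\rho^-$. We have
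\[((\pi_ju)v_1\dots v_k)_0=(uv_1'\dots v_k')_0,\]
where $v_i'=\pi_{j-i}v_i$ for $i\leq j$, and $v_i'=\bot$ for $i>j$. So, by
induction on $j$, if $u\mathrel{\rho^-}L$ then $\pi_ju\mathrel{\rho^+}L$.
Hence $\rho^-=\rho^+$ is a fixed point of $\Phi$, which we write $\preceq$.

The relation $\preceq$ is preserved by application. An induction on terms
without constants $\cst x$ shows that, if related values and closed terms are
given to the free variables, then the denotation is related to the term.
Abstraction and the conditional are covered by their clauses for $\E$, using
$\bot\preceq\bt$ when an abstraction has no argument.

Next we show, by induction on $\sigma$, that
\[x\leq x'\text{ implies }\inn_\sigma x\preceq\cst{x'},\qquad
v\preceq K\text{ implies }\out_\sigma v\leq\R_\sigma(K).\]
At type $0$, both follow from the previous paragraph, applied to the numerals
and to $\Zero$ and $\Pred$. At type $\sigma\to\tau$, if $v\preceq K$, then
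$(\inn\,x)v=\inn(x(\out\,v))\preceq\cst{x'(\R_\sigma K)}$. This gives the
first statement, where the case of no arguments is obtained by taking
$v=\bot$ and $K=\bt$. The second holds because
$v(\inn\,x)\preceq K\cst x$.

So the induction on terms extends to all constants, and $\den L\preceq L$ for
every closed $L$. The converse inequalities follow.
\end{proof}

It remains to return from the primitive conditional to a filter.

\begin{lem}\label{sound}
If $D$ is a closed conditional term and $(\den D\,\tk\,\fk)_0\neq\bot$, then
$D^{w'}$ is solvable for some filter $w'$.
\end{lem}

\begin{proof}
By Proposition~\ref{adeq}, $\E(D\,\tk\,\fk)\neq\bot$. That value is obtained
by finitely many uses of the clauses for $\tk$, $\fk$, abstraction and the
conditional. Let $m$ bound the number of those uses and the heights of the
terms involved. Put $J_j=\lambda bz_1\dots z_j.b$, and let $\Sigma_j$ be the
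list $J_j\dots J_0$. For $b\in\{\true,\false\}$ put
$B_b=\lambda z_1\dots z_mz.zb$. Then
\begin{equation}\label{align}
B_bK_1\dots K_k\Sigma_j\eqb b\qquad\text{whenever }k\leq m\leq j.
\end{equation}
So $w'=\lambda xy_1y_2.xB_{\true}B_{\false}\Sigma_{2m}y_1y_2$ is a filter.

Let $\E(L)\neq\bot$ be obtained by $s$ uses of the clauses within the given
computation, and let $b$ be the corresponding Boolean. Let $L'$ result from
$L^{w'}$ by replacing $\tk$ with $B_{\true}$, $\fk$ with $B_{\false}$, and
each occurrence of $\bt$ with any closed term. Then $L'\Sigma_j\eqb b$ for
all $j\geq m+s$, by induction on $s$. The clauses for $\tk$ and $\fk$ are
covered by \eqref{align}. An abstraction with an argument makes the same step
on both sides. An abstraction without one consumes $J_j$ in place of $\bt$.
For a conditional, use the induction hypothesis for $S\,\tk\,\fk$ with
$j=2m$, and then for the chosen branch.

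Thus $D^{w'}B_{\true}B_{\false}\Sigma_{2m}$ is convertible to a Boolean, and
$D^{w'}$ is solvable.
\end{proof}

\section{Universality and full abstraction}\label{s:univ}

For a realiser $M$ of type $\sigma$, put $\widehat M=\out_\sigma\den M$. By
Proposition~\ref{adeq} there is a closed PCF term $P_M$ of type $\sigma$
whose denotation in $\mathbb D_\sigma$ is $\widehat M$.

\begin{thm}\label{main}
Let $\T$ be a semi-sensible $\lambda$-theory. Let $M$ be a realiser of type
$\sigma_1\to\dots\to\sigma_k\to0$, let $b_i$ be a realiser of type
$\sigma_i$ for each $i$, and let $n$ be a natural number. Then the following
are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $Mb_1\dots b_k\eqT\overline n$.
\item $\widehat M\,\widehat{b_1}\dots\widehat{b_k}=n$.
\item The PCF program $P_MP_{b_1}\dots P_{b_k}$ evaluates to $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Longleftrightarrow$(iii) is the adequacy of the continuous model, see
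\cite{Plotkin}.

For the other implications, put
$D=M(W_{\sigma_1}b_1)\dots(W_{\sigma_k}b_k)$. By Lemma~\ref{wrap}, we have
$D^{w'}\sim_0Mb_1\dots b_k$ for every filter $w'$. By \eqref{retr}, we have
$\out_0\den D=\widehat M\,\widehat{b_1}\dots\widehat{b_k}$.

(i)$\Longrightarrow$(ii) For every filter $w'$, the term
$(\Zero(\Pred^iD))^{w'}$ is $\T$-equal to $\false$ for $i<n$ and to $\true$
for $i=n$. So $\out_0\den D=n$ by Corollary~\ref{complete}.

(ii)$\Longrightarrow$(i) We have $(\den{\Zero\,D}\,\tk\,\fk)_0\neq\bot$. By
Lemma~\ref{sound}, $\Zero\,D^{w'}$ is solvable for some filter $w'$, and so
is $D^{w'}$. Hence $Mb_1\dots b_k$ is $\T$-equal to a numeral. By the
previous implication, that numeral is $\overline n$.
\end{proof}

\begin{cor}[The Longley--Phoa conjecture]\label{LP}
Let $\T$ be a semi-sensible $\lambda$-theory. For any interpretation of PCF
in the sets $A_\sigma$, the following hold:
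\begin{enumerate}[{\rm(i)}]
\item Every element of $A_\sigma$ is the interpretation of a closed PCF term.
\item Two closed PCF terms have the same interpretation if and only if they
are observationally equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
(i) We show, by induction on $\sigma$, that $P_M$ is interpreted as the class
of $M$. Take realisers $b_1,\dots,b_k$ of the argument types. By the
induction hypothesis, their classes are the interpretations of the terms
$P_{b_i}$. So the interpretation of $P_M$ sends them to the interpretation of
$P_MP_{b_1}\dots P_{b_k}$. By adequacy and Theorem~\ref{main}, that is the
class of $Mb_1\dots b_k$. An element of $A_\sigma$ is determined by these
values.

(ii) By (i) and adequacy, two terms have the same interpretation exactly when
they give the same result on all lists of closed PCF arguments. That is
observational equivalence, by Milner's context lemma \cite{Milner}.
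\end{proof}

In particular, the interpretation is an isomorphism from the closed terms of
PCF modulo observational equivalence onto the finite types of the completion.
So the hierarchy does not depend on the theory chosen.

\section{Conclusions}

We have shown that the finite types in the quotient completion of a
semi-sensible term model of the pure $\lambda$-calculus contain only the
functionals definable in PCF. Individual realisers can inspect and alter
their continuations. What rules out any gain from this is that the projective
cover contains so many liftings of one arrow of the completion, the identity
on the Booleans.

The arguments of \S\S\ref{s:nodes}--\ref{s:agree} rely on head reduction
under substitution and on the $\xi$-rule. We have not considered whether they
can be adapted to term models of combinatory logic or of call-by-value
calculi.

\end{document}
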